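\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\err}{\operatorname{err}}

\begin{document}
\title{Quantum Lov\'asz Local Lemma: Shearer's Bound is Exact for Large Qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Lov\'asz Local Lemma (QLLL) bounds the relative dimension of the kernel of a local Hamiltonian from below by the independence polynomial. He, Li, Sun and Zhang (STOC 2019) showed that generic projectors attain this bound, Shearer's bound, on specially chosen qudits. On arbitrary qudits they obtained it up to an error $\epsilon$, in dimension doubly exponential in the number $m$ of projectors, and they asked whether polynomial dimension is enough.

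We remove the error. Generic projectors attain Shearer's bound exactly on all qudits of dimension larger than $mq$, where $q$ is the product of the denominators of the relative dimensions. Polynomial growth in $q$ is necessary. On qudits of dimension at least $d$, the bound is exact for systems of any size unless the relative dimensions lie within $1/d$ of the critical surface, and this width is optimal.

We also determine the worst error in finite dimension. It is at most $5/\sqrt d$ for every interaction graph and all ranks, and it can be as large as $(1-o(1))/\sqrt{2\pi d}$. Thus the dimension needed for error $\epsilon$ is $\Theta(\epsilon^{-2})$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent\textbf{Classical Lov\'asz Local Lemma}\quad The Lov\'asz Local Lemma (LLL) of Erd\H{o}s and Lov\'asz \cite{EL} gives conditions under which a family of bad events can be avoided simultaneously. Shearer \cite{Shearer} found the best condition that uses only the probabilities of the events and their dependency graph; see also \cite{SS}.

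\begin{definition}[Shearer's bound]\label{def:shearer}
For a graph $G_D$ on $[m]$, a vector $\vec p\in[0,\infty)^m$ and $L\subseteq[m]$, let
\[
I(G_D,\vec p,L)=\sum_{J\subseteq L,\ J\text{ independent}}(-1)^{|J|}\prod_{i\in J}p_i ,
\]
and let $I(G_D,\vec p)=I(G_D,\vec p,[m])$. Let $\cI(G_D)$ be the set of $\vec p$ with $I(G_D,\vec p,L)>0$ for all $L$. Define $\sigma(G_D,\vec p)$ to be $I(G_D,\vec p)$ if $\vec p\in\cI(G_D)$, and $0$ otherwise.
\end{definition}

Shearer's theorem says that $\sigma(G_D,\vec p)$ is the least possible probability that no bad event occurs. If the events are required to be functions of independent variables, then this value is in general not attained \cite{HLLWX}.

\vspace{1em}
\noindent\textbf{Quantum Lov\'asz Local Lemma}\quad Consider a Hamiltonian $\Pi=\sum_{i=1}^m\Pi_i$ on $n$ qudits of dimensions $\vec d=(d_1,\dots,d_n)$, where each $\Pi_i$ is a projector. Its interaction graph $G_B=([m],[n],E_B)$ joins $i$ to the qudits on which $\Pi_i$ acts. The base graph on $[m]$ joins two projectors if they share a qudit, and $I(G_B,\cdot)$, $\cI(G_B)$ and $\sigma(G_B,\cdot)$ refer to the base graph. The relative dimension of a subspace is its dimension divided by that of the whole space. Let $r_i$ be the relative dimension of the image of $\Pi_i$. We call $\vec d$ \emph{admissible} for $G_B$ and $\vec r$ if projectors with these parameters exist.

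By the geometrization theorem of Laumann et al.\ \cite{LMSS}, the relative dimension of $\ker\Pi$ has the same value for almost all choices of the projectors, and this value is the minimum over all choices. We denote it by $\kappa(G_B,\vec r,\vec d)$. Ambainis, Kempe and Sattath \cite{AKS} proved the first quantum LLL (QLLL), and Sattath et al.\ strengthened it to Shearer's bound.

\begin{thm}[\cite{SMLM}; see also {\cite[Theorem 3.1]{HLSZ}}]\label{thm:lower}
For every admissible $\vec d$, we have $\kappa(G_B,\vec r,\vec d)\ge\sigma(G_B,\vec r)$.
\end{thm}

Sattath et al.\ conjectured that this is tight for large qudits. Chains and regular trees had been studied earlier in \cite{MFGNOS,CM}. Morampudi and Laumann \cite{ML} treated a large class of graphs in the limit of infinite dimension, and Charlesworth and Jekel \cite{CJ} found the same formula for projections in graph products of von Neumann algebras. For arbitrary graphs, the conjecture was proved by He, Li, Sun and Zhang. Throughout, $q_i$ is the denominator of $r_i$ in lowest terms, and $q=\prod_{i\in[m]}q_i$.

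\begin{thm}[\cite{HLSZ}]\label{thm:HLSZ}
Let $\vec r\in(0,1]^m$ be rational. There is some $\vec d$, with entries at most $q^{O(4^m)}$, such that $\kappa(G_B,\vec r,\vec d)=\sigma(G_B,\vec r)$. Moreover, for $\epsilon\in(0,1]$, we have $\kappa(G_B,\vec r,\vec d)\le\sigma(G_B,\vec r)+\epsilon$ for every admissible $\vec d$ whose entries are at least $n\lceil(2m+1)/\epsilon\rceil^{1+8m4^m}$.
\end{thm}

This leaves two problems.
\begin{enumerate}
\item Is the error $\epsilon$ needed? Theorem \ref{thm:HLSZ} gives equality only for special dimensions. For other dimensions, however large, it does not show that a generic Hamiltonian beyond Shearer's bound is frustrated, that is, has zero kernel.
\item How large must the qudits be? It is asked in \cite{HLSZ} whether a bound polynomial in $\vec r$ is possible. For lattice systems one wants a bound that does not grow with the size of the system.
\end{enumerate}

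\subsection{Results and Discussion}
We write $d=\min_j d_j$, and we abbreviate $\kappa=\kappa(G_B,\vec r,\vec d)$ and $\sigma(\vec p)=\sigma(G_B,\vec p)$. In all statements, $G_B$ is arbitrary, $\vec r\in[0,1]^m$ is rational and $\vec d$ is admissible.

\subsubsection{Exact Formula for QLLL}
The error disappears on all large qudits. This includes the case where $\vec r$ lies on the critical surface, the boundary of $\cI(G_B)$.

\begin{thm}\label{thm:exact}
If $d>mq$, then $\kappa=\sigma(\vec r)$. That is, for almost all Hamiltonians, the kernel has dimension exactly $I(G_B,\vec r)\prod_jd_j$ if $\vec r\in\cI(G_B)$, and is zero otherwise.
\end{thm}

If no $r_i$ is $0$ or $1$, then $mq\le q\log_2q$. So the threshold is nearly linear in $q$, and it does not involve the graph. Away from the critical surface, much smaller qudits suffice. Let $\tau_i\le 1/d$ be the reciprocal of the smallest dimension of a qudit on which $\Pi_i$ acts, and put
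\[
r_i^+=r_i+\tau_i,\qquad r_i^-=\max\{r_i-\tau_i,0\}.
\]

\begin{thm}\label{thm:window}
\leavevmode
\begin{enumerate}[(a)]
\item If $\vec r^+\in\cI(G_B)$, then $\kappa=I(G_B,\vec r)$.
\item We always have $\kappa\le\sigma(\vec r^-)$. In particular, $\kappa=0$ if $\vec r^-\notin\cI(G_B)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:window} does not involve $m$, $n$, the locality or the degrees. For example, take an infinite lattice with all relative dimensions equal to $r$, and let $r_c$ be its Shearer threshold. If $r<r_c-1/d$, then the generic ground state degeneracy of every finite piece is given exactly by the hard-core partition function at fugacity $-r$. If $r>r_c+1/d$, then some finite piece is generically frustrated. A fixed additive error cannot give such conclusions, because $\sigma(\vec r)$ is exponentially small in the volume.

\subsubsection{Optimal Error for QLLL}
The next theorem needs no condition on $\vec r$ at all.

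\begin{thm}\label{thm:error}
We have $\kappa\le\sigma(\vec r)+5/\sqrt d$. Hence dimension $25/\epsilon^2$ suffices for error $\epsilon$.
\end{thm}

Star graphs show that the three theorems cannot be improved much.

\begin{thm}\label{thm:optimal}
\leavevmode
\begin{enumerate}[(a)]
\item There are settings with all $d_j=d$ and $\kappa\ge\sigma(\vec r)+(1-o(1))/\sqrt{2\pi d}$ as $d\to\infty$.
\item For every $c\in[0,1)$, both parts of Theorem \ref{thm:window} are false with $c\tau_i$ in place of $\tau_i$.
\item For every $d\ge2$ there is a setting with $m=2$, $q=(d^2+1)^2$ and $\kappa>\sigma(\vec r)$.
\end{enumerate}
\end{thm}

Thus the smallest dimension that guarantees error $\epsilon$ for all Hamiltonians is $\Theta(\epsilon^{-2})$. The smallest dimension that guarantees equality, as a function of $q$, is polynomial, with an exponent between $1/4$ and $1$.

One natural statement remains open. The number $q$ is exponential in $m$, so within distance $1/d$ of the critical surface our proof of equality needs large qudits. We do not know whether equality holds there as soon as $d$ exceeds a function of $\min_ir_i$ alone. We also do not know the best constant in Theorem \ref{thm:error}.

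\vspace{1em}
\noindent\textbf{Organization.}\quad Section \ref{sec:notation} sets up the notation. Theorems \ref{thm:exact} and \ref{thm:window} are proved in Section \ref{sec:exact}, Theorem \ref{thm:error} in Section \ref{sec:error}, and Theorem \ref{thm:optimal} in Section \ref{sec:stars}.

\section{Notations for constraints, kernels and polynomials}\label{sec:notation}

Let $\cH_j=\C^{d_j}$. For $S\subseteq[n]$, let $\cH_S=\bigotimes_{j\in S}\cH_j$ and $d_S=\prod_{j\in S}d_j$, so $\cH_\emptyset=\C$. Let $\cN(i)$ be the set of qudits on which $\Pi_i$ acts. We assume that it is nonempty, since otherwise $\Pi_i$ is a scalar. Admissibility means that each $R_i=r_id_{\cN(i)}$ is an integer. We write $x_+=\max\{x,0\}$.

A \emph{constraint on $S$} is a linear functional $\phi$ on $\cH_S$. For $U\supseteq S$ we also write $\phi$ for the map $\phi\otimes\mathrm{id}:\cH_U\to\cH_{U\setminus S}$. The kernel of $\Pi_i$ is the common kernel of $R_i$ constraints on $\cN(i)$. \emph{Random} constraints have independent standard complex Gaussian coordinates, and $R_i$ random constraints define a Haar-random projector.

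We use geometrization \cite{LMSS} in the following form. A matrix whose entries are polynomials in Gaussian variables almost surely has its largest possible rank, because a nonzero minor vanishes with probability $0$. So the dimension of the common kernel of random constraints, inside any fixed subspace, is almost surely the minimum over all choices of the constraints. Linearly dependent choices are allowed here.

We say that $\Pi_i$ is \emph{inside} $U\subseteq[n]$ if $\cN(i)\subseteq U$. Let $K_U\subseteq\cH_U$ be the common kernel of the projectors inside $U$. Then $K_\emptyset=\C$, $K_{[n]}=\ker\Pi$, and
\begin{equation}\label{eq:inclusion}
K_U\subseteq\cH_S\otimes K_{U\setminus S}\qquad(S\subseteq U).
\end{equation}
In particular, every constraint on $S$ maps $K_U$ into $K_{U\setminus S}$.

For $j\in U$, let $L(U,j)=\{i: j\in\cN(i)\subseteq U\}$. Define
\[
Z_{\vec p}(U)=I\bigl(G_B,\vec p,\{i:\cN(i)\subseteq U\}\bigr).
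\]
An independent set contains at most one member of $L(U,j)$. Therefore
\begin{equation}\label{eq:recursion}
Z_{\vec p}(U)=Z_{\vec p}(U\setminus\{j\})-\sum_{i\in L(U,j)}p_i\,Z_{\vec p}(U\setminus\cN(i)).
\end{equation}
The following properties are standard.

\begin{prop}\label{prop:basic}
\leavevmode
\begin{enumerate}[(a)]
\item If $\vec p\in\cI(G_B)$ and $W\subseteq U$, then $0<Z_{\vec p}(U)\le Z_{\vec p}(W)\le1$.
\item If $\vec p\in\cI(G_B)$ and $\vec 0\le\vec p'\le\vec p$, then $\vec p'\in\cI(G_B)$.
\item The function $\sigma$ is continuous, and $0\le\sigma(\vec p')-\sigma(\vec p)\le\sum_i(p_i-p_i')$ for $\vec 0\le\vec p'\le\vec p$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $I(L)=I(G_B,\vec p,L)$, and let $\Gamma_i$ be the set of neighbors of $i$ in the base graph. For $i\notin L$ we have $I(L\cup\{i\})=I(L)-p_iI(L\setminus\Gamma_i)$. So $I(L)$ is nonincreasing in $L$ when $\vec p\in\cI(G_B)$, which gives (a).

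The polynomial $I(G_B,\cdot,L)$ is affine in each variable. Its value at $\vec p'$ is thus a convex combination of its values at the corners of the box $[\vec 0,\vec p]$. These values have the form $I(L')$, which gives (b).

The set $\cI(G_B)$ is open in $[0,\infty)^m$. At a point of its closure that is outside it, $I(L)\ge I([m])\ge0$ for all $L$, and $I(L)\le0$ for some $L$. Hence $I([m])=0$ there, and $\sigma$ is continuous. On $\cI(G_B)$, the derivative of $\sigma$ in $p_i$ is $-I([m]\setminus(\Gamma_i\cup\{i\}))\in[-1,0)$. By (b), the segment from $\vec p'$ to $\vec p$ meets $\cI(G_B)$ in an initial piece. Integrating along it gives (c).
\end{proof}

\begin{definition}[Effective dimension]
For $\vec p\in\cI(G_B)$ and $S\subseteq U\subseteq[n]$, let
\[
\theta_{\vec p}(U,S)=d_S\,\frac{Z_{\vec p}(U)}{Z_{\vec p}(U\setminus S)}>0 .
\]
\end{definition}

For $S'\subseteq U\setminus S$ we have
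\begin{equation}\label{eq:mult}
\theta_{\vec p}(U,S\cup S')=\theta_{\vec p}(U,S)\,\theta_{\vec p}(U\setminus S,S').
\end{equation}

\section{QLLL: Shearer's Bound Is Exact}\label{sec:exact}

This section proves Theorems \ref{thm:exact} and \ref{thm:window}. Section \ref{sec:idea} explains the idea. Section \ref{sec:one} contains the induction step, and Section \ref{sec:div} contains a divisibility property of $\kappa$. The proofs are completed in Sections \ref{sec:pfwindow} and \ref{sec:pfexact}.

\subsection{Main idea}\label{sec:idea}
As in \cite{HLSZ}, we divide the basis vectors of one qudit among the projectors that act on it, and we use genericity to satisfy the requirements of all parts at once. In \cite{HLSZ} the division has to be exact, which forces the dimensions to multiply at every step. We round instead, as Coudron and Movassagh \cite{CM} did for chains. We show that on any graph, rounding costs only an additive $\tau_i$ in $r_i$, and that this cost does not accumulate.

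\begin{example}
Let $\Pi_i$ act on a central qudit $\cH_0$ and a private qudit $\cH_i$, for $i\in[m]$. One basis vector $|x\rangle$ of $\cH_0$ carries $d_i$ independent constraints $\langle x|\otimes\langle y|$ of $\Pi_i$. If $\sum_i\lceil R_i/d_i\rceil\le d_0$, then the projectors can use disjoint sets of basis vectors, and $\kappa=1-\sum_ir_i$. If $\sum_i\lfloor R_i/d_i\rfloor\ge d_0$, then they can exclude every basis vector, and $\kappa=0$. Since $R_i/d_i=r_id_0$, rounding changes $r_i$ by less than $1/d_0$.
\end{example}

In general the other qudits of $\Pi_i$ are not private, and $d_i$ is replaced by their effective dimension. This gives Theorem \ref{thm:window}, and hence $\kappa-\sigma(\vec r)\le m/d$. Theorem \ref{thm:exact} then follows because $\kappa-\sigma(\vec r)$ turns out to be an integer multiple of $1/q$.

\subsection{Adding one qudit}\label{sec:one}

\begin{definition}[Surjective and injective pairs]
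Fix the projectors, and let $S\subseteq U$. The pair $(U,S)$ is \emph{$t$-surjective} if there are constraints $v_1,\dots,v_t$ on $S$ for which the map
\[
K_U\to (K_{U\setminus S})^{\oplus t},\qquad\psi\mapsto(v_1\psi,\dots,v_t\psi),
\]
is surjective. It is \emph{$t$-injective} if there are $t$ constraints on $S$ for which this map is injective.
\end{definition}

The first property is preserved when $t$ decreases, and the second when $t$ increases. The pair $(U,\emptyset)$ has both properties for $t=1$. If $(U,S)$ is $t$-surjective and $(U\setminus S,S')$ is $t'$-surjective, then $(U,S\cup S')$ is $tt'$-surjective: take the constraints $v_a\otimes v'_b$ and compose the maps. The same holds for injectivity. We call this the \emph{product rule}.

\begin{lem}\label{lem:step}
Let $j\in U$ and $W=U\setminus\{j\}$. For $i\in L=L(U,j)$, let $T_i=\cN(i)\setminus\{j\}$ and let $t_i$ be a positive integer. Fix the projectors inside $W$, and choose those in $L$ at random.
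\begin{enumerate}[(a)]
\item Suppose that each $(W,T_i)$ is $t_i$-surjective, and that $s=d_j-\sum_{i\in L}\lceil R_i/t_i\rceil\ge0$. Then almost surely $(U,\{j\})$ is $s$-surjective, and
\begin{equation}\label{eq:dim}
\dim K_U=d_j\dim K_W-\sum_{i\in L}R_i\dim K_{U\setminus\cN(i)} .
\end{equation}
\item Suppose that each $(W,T_i)$ is $t_i$-injective, and let $s=\bigl(d_j-\sum_{i\in L}\lfloor R_i/t_i\rfloor\bigr)_+$. Then almost surely $(U,\{j\})$ is $s$-injective.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:inclusion} we have a map
\[
\Phi=(\Phi_1,\Phi_2):\ \cH_j\otimes K_W\longrightarrow\Bigl(\bigoplus_{i\in L}(K_{U\setminus\cN(i)})^{\oplus R_i}\Bigr)\oplus(K_W)^{\oplus s}.
\]
Here $\Phi_1$ applies all constraints of the projectors in $L$, and $\Phi_2$ applies the constraints $\langle1|,\dots,\langle s|$ on $\{j\}$. We have $\ker\Phi_1=K_U$. If $\Phi$ is surjective, then \eqref{eq:dim} holds and $\Phi_2$ is surjective on $K_U$. If $\Phi$ is injective, then $\Phi_2$ is injective on $K_U$. By geometrization, it suffices to find one choice of the constraints for which $\Phi$ is surjective in case (a), or injective in case (b). Let $v_{i,1},\dots,v_{i,t_i}$ be constraints on $T_i$ given by the hypothesis.

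\emph{(a).} Partition $\{s+1,\dots,d_j\}$ into sets $J_i$ of size $\lceil R_i/t_i\rceil$. For $\Pi_i$, take $R_i$ distinct constraints of the form $\langle x|\otimes v_{i,a}$ with $x\in J_i$. Then $\Phi$ is a direct sum, over $x\in[d_j]$, of maps defined on $|x\rangle\otimes K_W$. For $x\le s$ the map is an isomorphism. For $x\in J_i$ it applies some of the $v_{i,a}$, so it is surjective.

\emph{(b).} Partition $\{s+1,\dots,d_j\}$ into sets $J_i$ of size at most $\lfloor R_i/t_i\rfloor$. For $\Pi_i$, take all the constraints $\langle x|\otimes v_{i,a}$ with $x\in J_i$, and let its remaining constraints be $0$. Then $\Phi$ is a direct sum of injective maps.
\end{proof}

\subsection{Divisibility}\label{sec:div}
The next lemma is a version, for several tensor factors, of the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS}. The use of a division algebra is their idea; see also \cite{DM2}, and \cite{KVV} for generic matrices on several factors. Derksen and Makam \cite{DM1} used the regularity lemma to turn an approximate rank bound into an exact one, and we will do the same.

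\begin{lem}\label{lem:div}
For every admissible $\vec d$, the number $q\kappa$ is an integer.
\end{lem}

\begin{proof}
Since $q_i$ divides $d_{\cN(i)}$, we can write $q_i=\prod_{j\in\cN(i)}q_{ij}$ with $q_{ij}\mid d_j$. Let $e_j$ be the least common multiple of the $q_{ij}$ with $j\in\cN(i)$, and let $e_j=1$ if there are none. Let $g_j=d_j/e_j$, and define $e_S$ and $g_S$ as products over $S$. Then $e_{[n]}$ divides $q$, and each $r_ie_{\cN(i)}$ is an integer. Put $g=g_{[n]}$. We will show that $g$ divides the generic dimension of $\ker\Pi$. Then $e_{[n]}\kappa$ is an integer, and the lemma follows.

Identify $\cH_j$ with $\C^{e_j}\otimes\C^{g_j}$. The constraints of $\Pi_i$ form an $R_i\times d_{\cN(i)}$ matrix $A_i$. We view it as an $r_ie_{\cN(i)}\times e_{\cN(i)}$ array of blocks from $\bigotimes_{j\in\cN(i)}M_{g_j}(\C)$. Stacking the maps $A_i\otimes\mathrm{id}$ gives a matrix $A$ with kernel $\ker\Pi$. It consists of $g\times g$ blocks, each of which is zero or a block of some $A_i$ tensored with the identity. Choose the $A_i$ so that $A$ has its largest possible rank $\rho$. It suffices to show that $g\mid\rho$.

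Let $\mathsf C_j$ and $\mathsf S_j$ be the clock and shift matrices on $\C^{g_j}$. They have order $g_j$ and commute up to a root of unity, and the matrices $\mathsf C_j^a\mathsf S_j^b$ with $0\le a,b<g_j$ form a basis of $M_{g_j}(\C)$. Expand each block of each $A_i$ in tensor products of these basis elements. In the expansion, replace $\mathsf C_j$ and $\mathsf S_j$ by
\[
\mathsf X_j=x_j\mathsf C_j,\qquad\mathsf Y_j=y_j\mathsf S_j,
\]
where $x_j,y_j$ are indeterminates. This turns $A$ into a matrix $\tilde A$ over $\C[\vec x,\vec y]$. Every complex specialization of $\tilde A$ comes from some choice of the $A_i$, and the specialization $x_j=y_j=1$ is $A$. So $\tilde A$ has rank $\rho$ over $F=\C(\vec x,\vec y)$.

The blocks of $\tilde A$ lie in the $\C$-algebra $\mathcal A\subseteq M_g(F)$ generated by all $\mathsf X_j$ and $\mathsf Y_j$. The monomials $\prod_j\mathsf X_j^{a_j}\mathsf Y_j^{b_j}$ with $a_j,b_j\ge0$ form a basis of $\mathcal A$. The product of two monomials is a nonzero multiple of the monomial with the summed exponents. Comparing lexicographically leading terms shows that $\mathcal A$ has no zero divisors.

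Let $F_0$ be the subfield of $F$ generated over $\C$ by all $x_j^{g_j}$ and $y_j^{g_j}$, and let $\mathcal D=F_0\mathcal A$. This algebra is spanned over $F_0$ by the finitely many monomials with $a_j,b_j<g_j$. Each of its elements is a scalar multiple of an element of $\mathcal A$, so it has no zero divisors. Hence $\mathcal D$ is a division ring. Gaussian elimination over $\mathcal D$ transforms $\tilde A$, by invertible operations on block rows and columns, into a block diagonal matrix whose diagonal blocks are $0$ or the $g\times g$ identity. Thus $g\mid\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:window}}\label{sec:pfwindow}
In both parts we fix some $\vec p\in\cI(G_B)$, write $\theta=\theta_{\vec p}$, and argue by induction on $|U|$. The case $U=\emptyset$ is trivial. With the notation of Lemma \ref{lem:step}, let
\[
\beta_i=\frac{Z_{\vec p}(U\setminus\cN(i))}{Z_{\vec p}(W)}\qquad(i\in L).
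\]
Proposition \ref{prop:basic}(a) gives $\beta_i\ge1$, and so $d_j\tau_i\beta_i\ge1$. The definition of $\theta$ and \eqref{eq:recursion} give
\begin{equation}\label{eq:beta}
\frac{R_i}{\theta(W,T_i)}=d_jr_i\beta_i,\qquad\theta(U,\{j\})=d_j-\sum_{i\in L}d_jp_i\beta_i .
\end{equation}

\emph{(a).} Take $\vec p=\vec r^+$. We claim that almost surely $\dim K_U=d_UZ_{\vec r}(U)$, and $(U,S)$ is $\lceil\theta(U,S)\rceil$-surjective for all $S\subseteq U$. The case $U=[n]$ proves (a).

Let $j\in U$. By induction we may take $t_i=\lceil\theta(W,T_i)\rceil$ in Lemma \ref{lem:step}(a). By \eqref{eq:beta},
\[
\lceil R_i/t_i\rceil\le d_jr_i\beta_i+1\le d_j(r_i+\tau_i)\beta_i=d_jp_i\beta_i .
\]
Hence $s\ge\theta(U,\{j\})>0$. As $s$ is an integer, $(U,\{j\})$ is almost surely $\lceil\theta(U,\{j\})\rceil$-surjective. For larger $S$, choose $j\in S$ and use the product rule, \eqref{eq:mult} and $\lceil a\rceil\lceil b\rceil\ge\lceil ab\rceil$. Finally, \eqref{eq:dim} and the recursion \eqref{eq:recursion} for $\vec r$ give $\dim K_U=d_UZ_{\vec r}(U)$.

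\emph{(b).} Take any $\vec p\in\cI(G_B)$ with $\vec p\le\vec r^-$. We claim that almost surely $(U,S)$ is $\lfloor\theta(U,S)\rfloor$-injective for all $S\subseteq U$.

Let $j\in U$ and $t_i=\lfloor\theta(W,T_i)\rfloor$. If some $t_i$ is $0$, then $K_W=0$ by induction. So $K_U=0$, and there is nothing to prove. Otherwise we apply Lemma \ref{lem:step}(b). By \eqref{eq:beta},
\[
\lfloor R_i/t_i\rfloor\ge(d_jr_i\beta_i-1)_+\ge d_j(r_i-\tau_i)_+\beta_i\ge d_jp_i\beta_i .
\]
Hence $s\le\theta(U,\{j\})$, which proves the claim for $S=\{j\}$. For larger $S$, use the product rule, \eqref{eq:mult} and $\lfloor a\rfloor\lfloor b\rfloor\le\lfloor ab\rfloor$.

For $U=S=[n]$ the claim gives $\dim\ker\Pi\le\theta([n],[n])$, that is, $\kappa\le\sigma(\vec p)$. If $\vec r^-\in\cI(G_B)$, take $\vec p=\vec r^-$. Otherwise take $\vec p=\lambda\vec r^-$, and let $\lambda$ increase to the first value at which $\vec p$ leaves $\cI(G_B)$. Then $\sigma(\vec p)\to0$ by continuity, so $\kappa=0$. \qed

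\subsection{Proof of Theorem \ref{thm:exact}}\label{sec:pfexact}
By Theorem \ref{thm:lower}, Theorem \ref{thm:window}(b) and Proposition \ref{prop:basic}(c),
\[
0\le\kappa-\sigma(\vec r)\le\sigma(\vec r^-)-\sigma(\vec r)\le\frac md<\frac1q .
\]
The independence polynomial has integer coefficients and is affine in each variable, so $q\sigma(\vec r)$ is an integer. By Lemma \ref{lem:div}, so is $q\kappa$. Therefore $\kappa=\sigma(\vec r)$. \qed

\section{QLLL: The Error Is Of Order $1/\sqrt d$}\label{sec:error}

This section proves Theorem \ref{thm:error}. The bound $m/d$ obtained above is useless when there are many projectors of small rank, since such a projector occupies only a fraction of a basis vector. We therefore round at random. Section \ref{sec:thin} shows that a constraint can be replaced by a constraint on a single qudit which is present with a suitable probability. Section \ref{sec:rec} applies this to all constraints, and Section \ref{sec:moments} estimates the resulting fluctuations. The main step is the following proposition.

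\begin{prop}\label{prop:main}
If $\sigma(\vec r)\ge2/\sqrt d$, then $\kappa\le\sigma(\vec r)+12/(5\sqrt d)$.
\end{prop}

Until its proof is complete, we assume its hypothesis and write $Z=Z_{\vec r}$ and $\theta=\theta_{\vec r}$. By Proposition \ref{prop:basic}(a), $Z(U)\ge2/\sqrt d$ for all $U$. It follows that $\theta(U,S)\ge1$ for all $S\subseteq U$: this is an equality if $S=\emptyset$, and otherwise $\theta(U,S)\ge dZ(U)\ge2\sqrt d$.

\begin{definition}[Error of a subsystem]
Let $S\subseteq U$, and let $t\ge0$ be an integer. For random projectors, let $f_{U,S}(t)$ be the almost sure dimension of the common kernel in $K_U$ of $t$ further random constraints on $S$. Extend $f_{U,S}$ to real $t\ge0$ by linear interpolation, and let
\[
\err(U)=\max_{S\subseteq U}\frac{f_{U,S}(\theta(U,S))}{d_U}.
\]
\end{definition}

We have $f_{U,U}(t)=(\dim K_U-t)_+$ and $\theta(U,U)=d_UZ(U)$. Therefore
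\begin{equation}\label{eq:kappaerr}
\kappa\le\sigma(\vec r)+\err([n]).
\end{equation}

\subsection{Thinning a constraint}\label{sec:thin}
Call the projectors inside $W$ \emph{typical} if, for every $T\subseteq W$ and every integer $t\ge0$, there are $t$ constraints on $T$ whose common kernel in $K_W$ has dimension $f_{W,T}(t)$. By Fubini's theorem, random projectors are almost surely typical.

\begin{lem}\label{lem:thin}
Let $A$, $\{j\}$ and $W$ be disjoint sets of qudits, let $T\subseteq W$, and fix typical projectors inside $W$. Let $\cP\subseteq\cH_A$ and $K\subseteq\cP\otimes\cH_j\otimes K_W$ be subspaces. Let $u$ be any constraint on $\{j\}$, and let $\phi$ be a random constraint on $\{j\}\cup T$. For every real $t\ge1$, almost surely
\[
\dim(K\cap\ker\phi)\le\Bigl(1-\frac1t\Bigr)\dim K+\frac1t\dim(K\cap\ker u)+\frac{\dim\cP\cdot f_{W,T}(t)}{t}.
\]
\end{lem}

\begin{proof}
Let $F=u(K)\subseteq\cP\otimes K_W$, so that $\dim F=\dim K-\dim(K\cap\ker u)$. Choose a constraint $v$ on $T$ that maximizes $\rho=\dim v(F)$.

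For an integer $k\ge0$, take $k$ constraints on $T$ whose common kernel in $K_W$ has dimension $f_{W,T}(k)$. Their common kernel in $F$ has dimension at most $\dim\cP\cdot f_{W,T}(k)$, and each of them has rank at most $\rho$ on $F$. Hence
\[
\dim F\le k\rho+\dim\cP\cdot f_{W,T}(k).
\]
By linear interpolation this also holds with $t$ in place of $k$, so $\rho\ge(\dim F-\dim\cP\cdot f_{W,T}(t))/t$. The constraint $u\otimes v$ has rank $\rho$ on $K$. By geometrization, $\dim(K\cap\ker\phi)\le\dim K-\rho$ almost surely, and the lemma follows.
\end{proof}

\subsection{A recursion for the error}\label{sec:rec}
Fix $S\subseteq U$. List the elements of $U$ as $j_1,\dots,j_N$, with those of $S$ first, and let $U_\ell=\{j_\ell,\dots,j_N\}$ and $U_{N+1}=\emptyset$. Put
\[
\eta_\ell=\frac{Z(U_\ell)}{Z(U_{\ell+1})}\in(0,1].
\]
Each projector inside $U$ belongs to exactly one of the sets $L_\ell=L(U_\ell,j_\ell)$. For $i\in L_\ell$, let $T_i=\cN(i)\setminus\{j_\ell\}$ and $t_i=\theta(U_{\ell+1},T_i)\ge1$.

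For each of the $R_i$ constraints of $\Pi_i$, toss an independent coin that succeeds with probability $1/t_i$. Let $Y_\ell$ be the number of successes for the projectors in $L_\ell$. The $Y_\ell$ are independent, and \eqref{eq:beta} with $\vec p=\vec r$ gives
\begin{equation}\label{eq:mean}
\E Y_\ell=\sum_{i\in L_\ell}\frac{R_i}{t_i}=d_{j_\ell}(1-\eta_\ell).
\end{equation}
Let $\xi_\ell=(1-Y_\ell/d_{j_\ell})_+$. For $B\subseteq[N]$, write $\xi_B=\prod_{\ell\in B}\xi_\ell$ and $\eta_B=\prod_{\ell\in B}\eta_\ell$. In particular $\eta_{[N]}=Z(U)$.

\begin{lem}\label{lem:rec}
With $B=\{1,\dots,|S|\}$, we have
\[
\frac{f_{U,S}(\theta(U,S))}{d_U}\le\E(\xi_B-\eta_B)_+\cdot\E\xi_{[N]\setminus B}+\sum_{\ell=1}^N\E\xi_{[\ell-1]}\cdot(1-\eta_\ell)\,\err(U_{\ell+1}).
\]
\end{lem}

\begin{proof}
For a list of subsets of $U$, let $h$ be the almost sure dimension of the common kernel in $\cH_U$ of independent random constraints on these subsets. Fix an integer $t\ge0$. Start with the list that has $R_i$ copies of $\cN(i)$ for each $\Pi_i$ inside $U$, together with $t$ extra copies of $S$. For this list, $h=f_{U,S}(t)$.

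We change the list in stages $\ell=1,\dots,N$, and never touch the extra copies of $S$. In stage $\ell$ we treat the entries of the projectors in $L_\ell$ one at a time. An entry is replaced by $\{j_\ell\}$ if its coin succeeds, and is deleted otherwise.

Consider the moment when an entry of $\Pi_i$, $i\in L_\ell$, is treated, and condition on the earlier coins. Let $K$ be the common kernel of random constraints on all other entries of the current list, and let $A=U\setminus U_\ell$. The entries of the projectors inside $U_{\ell+1}$ are still present, and so are $Y_k$ copies of $\{j_k\}$ for each $k<\ell$. Therefore, almost surely,
\[
K\subseteq\cP\otimes\cH_{j_\ell}\otimes K_{U_{\ell+1}}\quad\text{for some $\cP\subseteq\cH_A$ with }\dim\cP=d_A\,\xi_{[\ell-1]} .
\]
Apply Lemma \ref{lem:thin} with a random $u$. It shows that the value of $h$ before this step exceeds its expected value after the step by at most
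\[
\frac{d_A\,\xi_{[\ell-1]}\,f_{U_{\ell+1},T_i}(t_i)}{t_i}\le\frac{d_U\,\xi_{[\ell-1]}\err(U_{\ell+1})}{d_{j_\ell}t_i}.
\]
By \eqref{eq:mean}, the expectations of these bounds over stage $\ell$ sum to $d_U\,\E\xi_{[\ell-1]}\cdot(1-\eta_\ell)\err(U_{\ell+1})$.

The final list consists of $Y_\ell$ copies of $\{j_\ell\}$ for each $\ell$, and $t$ copies of $S$. For this list, $h=(d_S\xi_B-t)_+\cdot d_{U\setminus S}\,\xi_{[N]\setminus B}$. Hence
\[
\frac{f_{U,S}(t)}{d_U}\le\E\Bigl(\xi_B-\frac t{d_S}\Bigr)_+\cdot\E\xi_{[N]\setminus B}+\sum_{\ell=1}^N\E\xi_{[\ell-1]}\cdot(1-\eta_\ell)\err(U_{\ell+1}).
\]
Since $d_S\xi_B$ is an integer, both sides are affine in $t$ between consecutive integers. So the inequality holds for all real $t\ge0$, and we take $t=\theta(U,S)=d_S\eta_B$.
\end{proof}

\subsection{Moment estimates}\label{sec:moments}
Let $x_\ell=1/\eta_\ell-1$ and $x_B=\sum_{\ell\in B}x_\ell$.

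\begin{lem}\label{lem:moments}
For every $B\subseteq[N]$,
\[
\eta_B\le\E\xi_B\le\min\Bigl\{\frac{2\eta_B}{\sqrt3},\ \eta_B+\frac{2}{3d\eta_B}\Bigr\},\qquad
\E(\xi_B-\eta_B)_+\le\frac{2\eta_B}{\sqrt{3d}}\Bigl(x_B+\frac12\Bigr).
\]
\end{lem}

\begin{proof}
By \eqref{eq:mean} we have $\E\xi_\ell\ge\eta_\ell$, so $\E\xi_B\ge\eta_B$. The variance of $Y_\ell$ is at most its mean, so
\[
\E\xi_\ell^2\le\eta_\ell^2+\frac{1-\eta_\ell}d=\eta_\ell^2\Bigl(1+\frac{x_\ell(1+x_\ell)}d\Bigr).
\]
Put $y=x_B(1+x_B)/d$. Since $1+x_B\le1/\eta_B$ and $\eta_B\ge Z(U)\ge2/\sqrt d$, we have $y\le1/(d\eta_B^2)\le1/4$. By independence,
\[
\E\xi_B^2\le\eta_B^2e^y\le\frac{\eta_B^2}{1-y}\le\eta_B^2\Bigl(1+\frac43y\Bigr).
\]
Taking square roots gives both upper bounds on $\E\xi_B$. Finally, $\E\xi_B\ge\eta_B$ gives
\[
\E(\xi_B-\eta_B)^2\le\E\xi_B^2-\eta_B^2\le\frac43\eta_B^2y\le\frac{4\eta_B^2}{3d}\Bigl(x_B+\frac12\Bigr)^2,
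\]
and the last assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:error}}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By \eqref{eq:kappaerr}, it suffices to show that
\begin{equation}\label{eq:potential}
\sqrt d\,\err(U)\le\frac{12}5-\frac43Z(U)
\end{equation}
for all $U$. We use induction on $|U|$, starting from $\err(\emptyset)=0$. Fix $S\subseteq U$, and put $z=Z(U)$ and $x=x_{[N]}$. By Lemma \ref{lem:moments}, the first term in Lemma \ref{lem:rec} is at most $\frac43z(x+\frac12)/\sqrt d$.

For the second term, let $Q_\ell=\eta_{[\ell-1]}=z/Z(U_\ell)$, so that $Q_1=1$ and $Q_{N+1}=z$. We have
\[
Q_\ell(1-\eta_\ell)=Q_\ell-Q_{\ell+1},\qquad\frac{1-\eta_\ell}{Q_\ell}\le\frac1{Q_{\ell+1}}-\frac1{Q_\ell},\qquad Q_\ell(1-\eta_\ell)Z(U_{\ell+1})=zx_\ell .
\]
Together with Lemma \ref{lem:moments} and $dz^2\ge4$, these give
\begin{align*}
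\sum_{\ell}\E\xi_{[\ell-1]}\cdot(1-\eta_\ell)&\le1-z+\frac2{3dz}\le1-\frac56z,\\
\sum_\ell\E\xi_{[\ell-1]}\cdot(1-\eta_\ell)Z(U_{\ell+1})&\ge zx .
\end{align*}
Insert the induction hypothesis for the sets $U_{\ell+1}$ into Lemma \ref{lem:rec}. We obtain
\[
\sqrt d\,\frac{f_{U,S}(\theta(U,S))}{d_U}\le\frac43z\Bigl(x+\frac12\Bigr)+\frac{12}5\Bigl(1-\frac56z\Bigr)-\frac43zx=\frac{12}5-\frac43z .
\]
Since $S$ was arbitrary, \eqref{eq:potential} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
We may assume that $d\ge25$, since $\kappa\le1$. By Proposition \ref{prop:main} we may also assume that $\sigma(\vec r)<2/\sqrt d$. Start with all ranks equal to $0$, where $\sigma=1$, and raise the ranks one unit at a time to $R_1,\dots,R_m$. By Proposition \ref{prop:basic}(c), each step lowers $\sigma$ by at most $1/d$. So along the way we meet a vector $\vec r'\le\vec r$, for which $\vec d$ is admissible, with $2/\sqrt d\le\sigma(\vec r')<2/\sqrt d+1/d$. Adding constraints cannot enlarge the kernel. Hence Proposition \ref{prop:main} gives
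\[
\kappa\le\kappa(G_B,\vec r',\vec d)\le\frac2{\sqrt d}+\frac1d+\frac{12}{5\sqrt d}<\frac5{\sqrt d}.\qedhere
\]
\end{proof}

\section{Stars: The Bounds Are Tight}\label{sec:stars}

This section proves Theorem \ref{thm:optimal}. All examples are stars. There is a central qudit $\cH_0$ of dimension $d$, there are leaves $\cH_1,\dots,\cH_m$ of dimension $D\ge d$, and $\Pi_i$ acts on $\cH_0\otimes\cH_i$. The base graph is complete. So $\vec p\in\cI(G_B)$ if and only if $\sum_ip_i<1$, and $\sigma(\vec p)=(1-\sum_ip_i)_+$. Also $\tau_i=1/d$.

\subsection{Stars of rank one}
For $D=d$, a sum of maximally entangled projectors on a star is the port-based teleportation operator, whose spectrum is known \cite{SSMH}. We need only the following count, which we prove directly. Let $B_s$ be the number of successes in the first $s$ of a sequence of independent trials with success probability $1/D$.

\begin{lem}\label{lem:star}
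If $R_i=1$ for all $i$, then $\kappa\ge\E(1-B_m/d)_+$.
\end{lem}

\begin{proof}
Let $V_i$ be the image of $\Pi_i$, and let $\Sigma_s=V_1+\dots+V_s$. A random vector in $\cH_0\otimes\cH_i$ has Schmidt rank $d$. Invertible linear maps on the leaves do not change $\dim\Sigma_m$. So we may assume that $V_i$ consists of the tensor products of $\omega_i=\sum_{x=1}^d|x\rangle_0|x\rangle_i$ with vectors on the other leaves.

Fix $s\in[m]$. The map $\psi\mapsto\omega_s\otimes\psi$ induces a surjection $\Psi:\cH_{[m]\setminus\{s\}}\to\Sigma_s/\Sigma_{s-1}$. For $i_1<\dots<i_d<s$, let $\alpha$ be the antisymmetrization of $|1\rangle\cdots|d\rangle$ on the leaves $i_1,\dots,i_d$. Antisymmetrizing $\omega_s\otimes\alpha$ over the $d+1$ leaves $i_1,\dots,i_d,s$ gives $0$, because only $d$ basis vectors occur on them. This identity writes $\omega_s\otimes\alpha$ as a signed sum of vectors with a factor $\omega_{i_a}$. Hence $\Psi$ kills the tensor product of $\alpha$ with any vector on the remaining leaves.

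View the basis vectors of $\cH_{[m]\setminus\{s\}}$ as words. Suppose that the first $s-1$ letters of a word contain $d,d-1,\dots,1$ as a subsequence. By the previous paragraph, the word is congruent modulo $\ker\Psi$ to a combination of lexicographically smaller words. So the images of the other words span $\Sigma_s/\Sigma_{s-1}$.

Search for this subsequence greedily in a uniformly random word. Each letter is the next one needed with probability $1/D$, so the search fails with probability $\Pr[B_{s-1}<d]$. Thus $\dim(\Sigma_s/\Sigma_{s-1})\le D^{m-1}\Pr[B_{s-1}<d]$, and
\[
1-\kappa=\frac{\dim\Sigma_m}{dD^m}\le\frac1d\sum_{s=1}^m\frac{\Pr[B_{s-1}<d]}D=\frac{\E\min\{B_m,d\}}d .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:optimal}}

\emph{(a).} Take $D=d$, $m=d^2$ and $R_i=1$. Then $\sum_ir_i=1$, so $\sigma(\vec r)=0$. The binomial variable $B_m$ has mean $d$ and variance $d-1$. By the central limit theorem, and since the second moments of $(B_m-d)/\sqrt d$ are bounded, $\E(d-B_m)_+=(1+o(1))\sqrt{d/(2\pi)}$. Now apply Lemma \ref{lem:star}.

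\emph{(b).} First take $m=d+1$ and $R_i=1$, with $d$ and $D$ so large that $(d+1)(c+1/D)<d$. Then $(r_i+c\tau_i)_i\in\cI(G_B)$. Since $\Pr[B_m>d]>0$, Lemma \ref{lem:star} gives
\[
\kappa\ge\E(1-B_m/d)_+>\E(1-B_m/d)=I(G_B,\vec r).
\]
So the modified Theorem \ref{thm:window}(a) fails.

Next take $R_i=D-1$, with $D>1/(1-c)$. Then $r_i-c\tau_i=(1-1/D-c)/d>0$, so $(r_i-c\tau_i)_i\notin\cI(G_B)$ for large $m$. Fix any nonzero $\psi_0\in\cH_0$. For each $i$, the $D-1$ constraints of $\Pi_i$ have a nonzero common solution of the form $\psi_0\otimes\psi_i$. Then $\psi_0\otimes\psi_1\otimes\dots\otimes\psi_m\in\ker\Pi$, so $\kappa>0$. Hence the modified Theorem \ref{thm:window}(b) fails.

\emph{(c).} Take $m=2$, $D=d^2+1$ and $\vec r=(1/D,1-1/D)$. Then $q=D^2$, $\sigma(\vec r)=0$ and $R_1=d$. The $d$ constraints of $\Pi_1$, evaluated on the $d$ basis vectors of $\cH_0$, give $d^2<D$ linear conditions on $\cH_1$. So there is a nonzero $\psi_1\in\cH_1$ such that they all vanish on $\cH_0\otimes\psi_1$. Since $r_2<1$, the constraints of $\Pi_2$ have a nonzero common solution $\psi_{02}\in\cH_0\otimes\cH_2$. Then $\psi_1\otimes\psi_{02}\in\ker\Pi$, so $\kappa>0$. \qed

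\begin{thebibliography}{99}

\bibitem{AKS} A. Ambainis, J. Kempe and O. Sattath. A quantum Lov\'asz local lemma. \emph{J. ACM}, 59(5), 2012.

\bibitem{CJ} I. Charlesworth and D. Jekel. The atoms of graph product von Neumann algebras. arXiv:2506.09000, 2025.

\bibitem{CM} M. Coudron and R. Movassagh. Unfrustration condition and degeneracy of qudits on trees. arXiv:1209.4395, 2012.

\bibitem{DM1} H. Derksen and V. Makam. Polynomial degree bounds for matrix semi-invariants. \emph{Adv. Math.}, 310, 2017. arXiv:1512.03393.

\bibitem{DM2} H. Derksen and V. Makam. On non-commutative rank and tensor rank. arXiv:1606.06701, 2016.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland, 1975.

\bibitem{HLLWX} K. He, L. Li, X. Liu, Y. Wang and M. Xia. Variable-version Lov\'asz local lemma: beyond Shearer's bound. In \emph{FOCS}, 2017.

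\bibitem{HLSZ} K. He, Q. Li, X. Sun and J. Zhang. Quantum Lov\'asz local lemma: Shearer's bound is tight. In \emph{STOC}, 2019. Full version: arXiv:1804.07055.

\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam. Non-commutative Edmonds' problem and matrix semi-invariants. \emph{Comput. Complexity}, 26, 2017.

\bibitem{KVV} I. Klep, V. Vinnikov and J. Vol\v{c}i\v{c}. Multipartite rational functions. arXiv:1509.03316, 2015.

\bibitem{LMSS} C. R. Laumann, R. Moessner, A. Scardicchio and S. L. Sondhi. Phase transitions and random quantum satisfiability. arXiv:0903.1904, 2009.

\bibitem{ML} S. C. Morampudi and C. R. Laumann. Many-body systems with random spatially local interactions. arXiv:1808.08674, 2018.

\bibitem{MFGNOS} R. Movassagh, E. Farhi, J. Goldstone, D. Nagaj, T. J. Osborne and P. W. Shor. Unfrustrated qudit chains and their ground states. \emph{Phys. Rev. A}, 82, 2010. arXiv:1001.1006.

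\bibitem{SMLM} O. Sattath, S. C. Morampudi, C. R. Laumann and R. Moessner. When a local Hamiltonian must be frustration-free. \emph{PNAS}, 113(23), 2016. arXiv:1509.07766.

\bibitem{SS} A. D. Scott and A. D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.}, 118, 2005.

\bibitem{Shearer} J. B. Shearer. On a problem of Spencer. \emph{Combinatorica}, 5, 1985.

\bibitem{SSMH} M. Studzi\'nski, S. Strelchuk, M. Mozrzymas and M. Horodecki. Port-based teleportation in arbitrary dimension. \emph{Sci. Rep.}, 7, 2017. arXiv:1612.09260.

\end{thebibliography}
\end{document}
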